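\documentclass[onecolumn,3p]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\fld}[1]{\par\smallskip\noindent{\em #1:}}
\newcommand{\head}[1]{\par\bigskip\noindent{\bf #1}\par\smallskip}

\begin{document}
\begin{frontmatter}

\title{Explicit norm-conserving algorithms with optimal parallel scaling for the time-dependent Gross-Pitaevskii equation in a fully anisotropic trap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We present an explicit replacement for the Crank-Nicolson sweeps in the real-time Gross-Pitaevskii (GP) programs of Vudragovi\'c et al.\ (2012) \cite{C}. Each new sweep is a finite stencil that is exactly unitary and can have any order of accuracy. The resulting split-step method is proved to converge in one, two and three dimensions with no relation imposed between the time step $\tau$ and the spacing $h$. Its basic form has error $O(\tau^2+h^4)$. On $N$ grid points, a step takes $O(N)$ operations and constant parallel time. The speedup is therefore linear up to one processor per point, which no implementation of the Crank-Nicolson step can achieve. We also determine how far information must travel in one step. For order $p$, the smallest radius of a stable stencil is $\Theta(p+\sqrt{p\tau}/h)$ sites, and the new sweeps attain it. A stable consistent stencil of radius $w$ must satisfy the sharp condition $\tau/h^2\le (w/4)\cot(\pi/2w)$, and unitary stencils reach the smallest radius, $\sqrt{2\pi\tau}/h+O(1)$. All results are analytical, and no timings are reported.
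\end{abstract}

\end{frontmatter}

\head{New version algorithm summary}

\fld{Contents} (i) unitary sweep, (ii) real-time propagation, (iii) parallel execution, (iv) smallest stable stencil, (v) rotation sweep.

\fld{Journal reference of previous version} Comput.\ Phys.\ Commun.\ 183 (2012) 2021.

\fld{Does the new version supersede the previous version?} No. It concerns real-time propagation on Cartesian grids, the setting in which the speedups of Ref.~\cite{C} were measured.

\fld{Nature of problem} A trapped condensate in $d\le3$ dimensions evolves according to
\begin{equation}\label{gp}
i\partial_t\psi=-\Delta\psi+V\psi+G|\psi|^2\psi,\qquad V(x)=\tfrac14\sum_{l=1}^d\omega_l^2x_l^2,\qquad G\in\mathbb R .
\end{equation}
We seek a time step that conserves the norm, has linear cost and works for every mesh ratio
\[ r=\tau/h^2, \]
and in which each new value depends on a bounded number of old values nearby.

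\fld{Solution method} A splitting $\Phi_\tau$ of order $m\ge1$ is a finite composition of the flows $e^{ic_l\tau\Delta}$ and $\mathcal N_{c_l'\tau}$, where $\mathcal N_tv=e^{-it(V+G|v|^2)}v$ and $c_l,c_l'$ are real, whose Taylor expansion in $\tau$ agrees with that of the exact flow through $\tau^m$. The Strang splitting $\mathcal N_{\tau/2}\,e^{i\tau\Delta}\mathcal N_{\tau/2}$ has $m=2$, and all even orders are available \cite{yoshida}. We apply $\mathcal N_t$ pointwise. Each free flow is replaced by $d$ sweeps, one per direction, of the form
\begin{equation}\label{U}
(Uv)_j=\sum_{|k|\le K}\bigl(a_k+(-1)^{\lfloor j/s\rfloor}b_k\bigr)\,v_{j+sk}.
\end{equation}
The positive integer $s$ is called the stride. We write $a(\theta)=\sum a_ke^{ik\theta}$ and $b(\theta)=\sum b_ke^{ik\theta}$. The alternating term is essential, because a translation-invariant unitary stencil is only a shift times a phase \cite{meyer}.

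\fld{Reasons for the new version} The threaded programs of Ref.~\cite{C}, which build on Ref.~\cite{F}, distribute tridiagonal solves over cores and reach a speedup of about 9.6 on 12 cores. Further OpenMP \cite{omp}, MPI \cite{mpi} and CUDA \cite{cuda} versions have followed. The MPI version transposes the wave function in every step and keeps 80\% efficiency on up to 32 nodes \cite{mpi}. The underlying limitation is that a Crank-Nicolson (CN) sweep couples all points of a grid line. This is also true of Fourier methods \cite{fourier} and of exact partitioned tridiagonal solvers \cite{partition}.

The local alternatives known to us each give something up. Truncated tridiagonal solvers \cite{pdd} are unitary only up to a tolerance $\varepsilon$, and their range grows with $\log(1/\varepsilon)$. Constructions from quantum simulation \cite{hhkl,zs} are unitary, but their range and depth also grow as $\varepsilon\to0$. Even-odd Trotter-Suzuki solvers \cite{ts} are unitary and local, but are inconsistent unless $r\to0$; see (v). Quantum lattice gas algorithms \cite{qlg}, the closest earlier work, are unitary, local and consistent, but tie $\tau$ to $h^2$ and are of second order in $h$. Stabilized explicit schemes with complex coefficients \cite{cls,george} are dissipative. To our knowledge, no earlier method combines exact norm conservation, arbitrary order, convergence for all $r$, and constant parallel time per step.

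\fld{Summary of revisions} A matrix $U$ on $\ell^2(\mathbb Z)$ has {\em radius} $w$ if $U_{jk}=0$ for $|j-k|>w$. It is {\em stable} if $\|U\|\le1$. It is {\em exact to degree} $k$ if it maps the samples $Q(jh)$ of every polynomial $Q$ of degree at most $k$ to the samples of $e^{i\tau\partial^2}Q=\sum_l(i\tau)^lQ^{(2l)}/l!$. Consistency means exactness to degree 2.

\begin{theorem}\label{t1}
Let $p\ge1$ be an integer, and set $K=9p+3$, $\rho_*=(p+1)/25$ and $C_p=70(3/2)^{p+1}$. For every real $\rho$ with $|\rho|\le\rho_*$ there are coefficients $a_k,b_k$ such that
\begin{equation}\label{acc}
|a(\theta)-e^{-i\rho\theta^2}|+|b(\theta)|\le C_p\,|\rho|\,\theta^{2p+2}\qquad(\theta\in\mathbb R),
\end{equation}
and such that the sweep \eqref{U} is unitary for every $s$, both on $\mathbb Z$ and on periodic grids whose length is a multiple of $2s$. For $p=2$ one may instead take $K=15$ and $\rho_*=2$, with another absolute constant $C_2$.
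\end{theorem}

Fix $p$ and a splitting. We use the stride $s=\lceil(r\max_l|c_l|/\rho_*)^{1/2}\rceil$, and the sweeps that replace $e^{ic_l\tau\Delta}$ have $\rho=c_lr/s^2$. The grid consists of the $N$ points of $h\mathbb Z^d$ in $[-R,R)^d$, closed periodically, with $R$ a multiple of $sh$. Let $\|v\|_h^2=h^d\sum_j|v_j|^2$, and let $\psi^n$ be the result of $n$ steps started from the samples of $\psi(0)$.

\begin{theorem}\label{t2}
The norm $\|\psi^n\|_h$ is independent of $n$. Let $\psi$ solve \eqref{gp} on $\mathbb R^d$ and be continuous on $[0,t_*]$ with values in the Schwartz space $\mathcal S$. For every $\kappa>0$ there are $C,\varepsilon_0>0$, independent of $\tau$, $h$ and $R$, such that $R^{-\kappa}\le\tau+h^2\le\varepsilon_0$ implies
\[
\max_{n\tau\le t_*}\|\psi^n-\psi(n\tau)\|_h\le C\bigl(\tau^m+(\tau+h^2)^p+R^{-\kappa}\bigr).
\]
\end{theorem}

The last term comes from truncating space to a box. For $m=p=2$ the remaining error is $O(\tau^2+h^4)$, compared with $O(\tau^2+h^2)$ for Strang splitting with CN sweeps. The regularity assumption holds for all $t_*$ when $G\ge0$ and $\psi(0)\in\mathcal S$ \cite{carles}.

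\begin{corollary}\label{cor}
Suppose that arithmetic operations on two operands, exponentials and memory accesses take unit time. For fixed $p$ and a fixed splitting, a step on $P$ processors takes time $O(N/P)$ for all $1\le P\le N$, uniformly in $\tau$ and $h$. Any exact evaluation of the CN sweeps takes time $\Omega(N/P+\log N)$.
\end{corollary}

The radius of a sweep is the width of the boundary layer that a processor must obtain from its neighbours. The next theorem shows that our radius is optimal up to a constant, and finds the sharp constant at the lowest order.

\begin{theorem}\label{t3}
Let $r>0$.
\begin{enumerate}
\item[(a)] A stable matrix that is exact to degree $2p+1$ has radius at least $(p+\sqrt{pr})/3$, and at least $p+1$ nonzero entries in each row. There is a unitary one with radius at most $12p+45\sqrt{pr}$ and at most $18p+7$ nonzero entries in each row.
\item[(b)] A stable consistent matrix of radius $w$ satisfies
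\begin{equation}\label{cfl}
r\le\frac w4\cot\frac{\pi}{2w},
\end{equation}
so that $w>\sqrt{2\pi r}$. Equality in \eqref{cfl} is attained for every $w\ge2$.
\item[(c)] There is a unitary consistent matrix of radius $w<\sqrt{2\pi r+5}+2$.
\end{enumerate}
\end{theorem}

The lower bounds do not assume translation invariance. For $w=2$, the extremal scheme in (b) is the optimal two-stage complex polynomial of Ref.~\cite{george}.

\fld{Additional comments} When $s>1$, the grid separates into $s^d$ sublattices that evolve independently. This is how the restriction on $r$ is removed, and it means that wavelengths much shorter than $\sqrt\tau$ are not propagated accurately. CN does not resolve them either. We show in (iii) that, at every wave number, the error of the $p=2$ sweep is at most a constant times the CN phase error. Exact conservation refers to exact arithmetic. Imaginary time and radial coordinates are not treated.

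\fld{Running time} No program was run. The $p=2$ sweep has 31 coefficients per point and uses more arithmetic than a tridiagonal solve. The gain proved here is in scalability and order of accuracy, and we make no claim about wall-clock time on a few cores.

\head{New version algorithm summary (i)}

\fld{Title} Unitary sweep.

\fld{Nature of problem} Construction of the coefficients in Theorem~\ref{t1}.

\fld{Method of solution} We first find an accurate symbol $f$ of modulus less than 2, and then convert it into a unitary stencil of the same order. Three known tools enter. The polynomial $D$ below is the maximally flat filter of wavelet theory \cite{daub}. The cubic in \eqref{ab} is the Newton-Schulz step, which also underlies oblivious amplitude amplification \cite{oaa}. Completion to a unitary matrix by spectral factorization is standard for filter banks \cite{daub} and in quantum signal processing \cite{qsp}.

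\begin{lemma}\label{l1}
Let $f$ be a trigonometric polynomial of degree at most $\nu$ with $|f|<2$ and $f(\theta+\pi)=\overline{f(\theta)}$. There are $a,b$ of degree at most $3\nu$ for which \eqref{U} is unitary and
\[
|a(\theta)-z|+|b(\theta)|\le7\,|f(\theta)-z|\qquad\text{whenever }|z|=1 .
\]
\end{lemma}

\begin{proof}
The function $1-|f|^2/4$ is positive and $\pi$-periodic, so it is a trigonometric polynomial of degree at most $\nu$ in $2\theta$. By the Fej\'er-Riesz theorem it is the squared modulus of a polynomial of degree at most $\nu$ in $e^{2i\theta}$:
\[
1-\tfrac14|f|^2=c^2\prod_l\bigl|e^{2i\theta}-t_l^2e^{2i\phi_l}\bigr|^2,\qquad c>0,\quad t_l\ge0 .
\]
Put $g=ic\prod_l\bigl(1-t_l^2+2it_l\sin(\theta-\phi_l)\bigr)$. The $l$th factor has squared modulus $1+t_l^4-2t_l^2\cos2(\theta-\phi_l)$, and is conjugated by $\theta\to\theta+\pi$. Hence $|g|^2=1-|f|^2/4$ and $g(\theta+\pi)=-\overline{g(\theta)}$. Define
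\begin{equation}\label{ab}
a=\tfrac12f\,(3-|f|^2),\qquad b=(1-|f|^2)\,g .
\end{equation}
With $X=|f|^2$ we have $4(|a|^2+|b|^2)=X(3-X)^2+(1-X)^2(4-X)=4$.

Let $s=1$ and $e_\theta(j)=e^{ij\theta}$. Then $Ue_\theta=a(\theta)e_\theta+b(\theta)e_{\theta+\pi}$. On the pair $e_\theta,e_{\theta+\pi}$ the sweep therefore acts as
\[
\begin{pmatrix}a(\theta)&b(\theta+\pi)\\ b(\theta)&a(\theta+\pi)\end{pmatrix}
=\begin{pmatrix}a&-\bar b\\ b&\bar a\end{pmatrix}\in SU(2).
\]
By Parseval's identity, $U$ is unitary on $\mathbb Z$ and on periodic grids of even length. For general $s$, it is the direct sum of $s$ such operators, one for each residue class modulo $s$.

Finally, let $\delta=|f-z|$. Then $\bigl|1-|f|^2\bigr|\le3\delta$. Since $|f|<2$ and $|g|\le1$, we get $|a-f|\le3\delta$ and $|b|\le3\delta$.
\end{proof}

\begin{lemma}\label{l2}
Let $q=p+1\ge2$ and $|\rho|\le q/25$. There is an $f$ satisfying the assumptions of Lemma~\ref{l1}, with $\nu=3p+1$, such that $|f(\theta)-e^{-i\rho\theta^2}|\le10|\rho|(3\theta^2/2)^q$ for all real $\theta$.
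\end{lemma}

\begin{proof}
Let $y=\sin^2(\theta/2)$ and $\varphi(y)=\exp(-4i\rho\arcsin^2\sqrt y)$, so that $\varphi=e^{-i\rho\theta^2}$ for $|\theta|\le\pi$. The Taylor coefficients of $4\arcsin^2\sqrt y$ are nonnegative and sum to $\pi^2$. Thus the moduli of the nonconstant Taylor coefficients of $\varphi$ sum to at most $E=e^{\pi^2|\rho|}-1$. Since $\pi^2/25<\ln(3/2)$,
\begin{equation}\label{E}
E<(3/2)^q,\qquad \pi^2|\rho|\le E\le10|\rho|(3/2)^q .
\end{equation}
The Taylor polynomial $F$ of $\varphi$ of degree $p$ satisfies, on $[0,1]$,
\[
|F-\varphi|\le Ey^q,\qquad |F-1|\le E,\qquad|\varphi-1|\le E .
\]
Set
\[
D(y)=\sum_{k=0}^p\binom{2p+1}{k}y^k(1-y)^{2p+1-k},\qquad
f=D(y)F(y)+D(1-y)\overline{F(1-y)} .
\]
The degree of $f$ is at most $3p+1$. The shift $\theta\to\theta+\pi$ exchanges $y$ and $1-y$, so it conjugates $f$. Also $D\ge0$ and $D(y)+D(1-y)=1$, and the binomial coefficients in $D$ sum to $4^p$.

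To bound $|f|$, we may assume $y\ge1/2$. Then $D(y)\le4^py^p(1-y)^q$, and so
\[
y^qD(y)\le\frac{(4y^2(1-y))^q}{4y}\le\frac12\Bigl(\frac{16}{27}\Bigr)^q,\qquad(1-y)^qD(1-y)\le2^{-q}.
\]
Using $|F(y)|\le1+Ey^q$ and \eqref{E}, we obtain
\[
|f|\le1+\tfrac12(8/9)^q+(3/4)^q\le1+\tfrac{32}{81}+\tfrac9{16}<2 .
\]

For the error, note that $D(1-y)\le4^py^q$ on $[0,1]$. For $|\theta|\le\pi$ this gives
\[
|f-\varphi|\le Ey^q+2E\,4^py^q\le E(4y)^q\le E\theta^{2q}.
\]
For $|\theta|>\pi$ we have $|f-e^{-i\rho\theta^2}|\le E+|\rho|\theta^2\le E\theta^{2q}$ as well. The claim follows from \eqref{E}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
The general case follows from the two lemmas with $z=e^{-i\rho\theta^2}$. For $p=2$ and $|\rho|\le2$, apply Lemma~\ref{l1} with $\nu=5$ to
\begin{equation}\label{f2}
f=1-\tfrac12\rho^2\sin^4\theta-i\rho\cos\theta\,\sin^2\theta\,\bigl(1+\tfrac56\sin^2\theta\bigr).
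\end{equation}
This function has the required symmetry. Moreover $|\mathrm{Re}f|\le1$ and $|\mathrm{Im}f|\le2\cdot\frac{2}{3\sqrt3}\cdot\frac{11}6<\sqrt3$, so $|f|<2$. Expansion gives $f=1-i\rho\theta^2-\rho^2\theta^4/2+O(|\rho|\theta^6)$, which yields the estimate for $|\theta|\le1$. For $|\theta|>1$, both $f$ and $e^{-i\rho\theta^2}$ are within $O(|\rho|\theta^2)$ of 1.
\end{proof}

\fld{Setup cost} The coefficients are computed once for each $\rho$, independently of $N$. For \eqref{f2} this requires the roots of one quintic in $\sin^2\theta$.

\head{New version algorithm summary (ii)}

\fld{Title} Real-time propagation.

\fld{Nature of problem} Convergence to the solution of the nonlinear equation \eqref{gp}.

\fld{Method of solution} We follow the usual consistency and stability argument for splitting methods \cite{lubich}, but apply it to each sublattice separately. The sublattice spacing is never much smaller than $\sqrt\tau$, so the maximum norm can be controlled without a mesh condition.

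\begin{proof}[Proof of Theorem~\ref{t2}]
The sweeps are unitary and $\mathcal N_t$ preserves moduli, so the norm is conserved.

Let $H=sh$. The choice of $s$ gives $C^{-1}(\tau+h^2)\le H^2\le C(\tau+h^2)$. By decreasing $\varepsilon_0$ we may assume $\tau,H\le1\le R$ and $4KH\le R$. The scheme acts separately on $s^d$ sublattices of spacing $H$, and $\|v\|_h^2$ is the mean of the squared norms $\|v\|_H^2$ over them. It suffices to prove a uniform bound on one sublattice. Let $I$ denote sampling on it, and put
\[
\delta=\tau^m+H^{2p}+R^{-\kappa}\le CH^2 .
\]

{\em Splitting error.} Since $V$ is a real polynomial, the flows $\mathcal N_tv$ and $e^{it\partial_l^2}v$ are smooth in $(t,v)\in\mathbb R\times\mathcal S$, with derivatives bounded on bounded sets. By \eqref{gp}, $\psi$ is smooth in time with values in $\mathcal S$. Hence all intermediate stages of $\Phi_\tau\psi(t)$ lie in one bounded set $\mathcal B\subset\mathcal S$. Taylor's theorem and the definition of order give $\Phi_\tau\psi(t)-\psi(t+\tau)=O(\tau^{m+1})$ in every seminorm of $\mathcal S$.

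For $d\le3$, the Sobolev inequality on each cell of side $H$ shows that the samples of a function $v$ have norm at most $C\|v\|_{W^{2,2}}$, even on the infinite sublattice. Therefore
\begin{equation}\label{split}
\|I\Phi_\tau\psi(t)-I\psi(t+\tau)\|_H\le C\tau^{m+1}.
\end{equation}

{\em Error of one sweep.} Let $v\in\mathcal B$, and let $\partial$ be the derivative in the direction of the sweep. On the infinite sublattice, the sweep returns the samples of $a(-iH\partial)v$ plus, with alternating signs, those of $b(-iH\partial)v$. Recall that $\rho H^2=c_l\tau$. By \eqref{acc} and Plancherel's theorem, the result differs from the samples of $e^{ic_l\tau\partial^2}v$ by at most
\[
C|\rho|H^{2p+2}\|\partial^{2p+2}v\|_{W^{2,2}}\le C\tau H^{2p}.
\]
Periodic closure changes the result only within distance $KH$ of a face. The change consists of entries of $U-1$ multiplied by values of $v$ at points with $|x|\ge R/2$. These entries are $O(|\rho|)$, by \eqref{acc} on $[-\pi,\pi]$. Since $v$ decays rapidly, the change has norm at most $C\tau H^{-2}R^{-2\kappa}\le C\tau R^{-\kappa}$. Thus
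\begin{equation}\label{sweep}
\|UIv-Ie^{ic_l\tau\partial^2}v\|_H\le C\tau\delta .
\end{equation}

{\em Accumulation.} Let $M$ bound the moduli of the functions in $\mathcal B$. At a fixed grid point the trap contributes only a common phase, so for $|z|,|z'|\le M+1$,
\begin{equation}\label{lip}
|\mathcal N_tz-\mathcal N_tz'|\le\bigl(1+2|tG|(M+1)^2\bigr)|z-z'| .
\end{equation}
Let $\eta_n=\|\psi^n-I\psi(n\tau)\|_H$, so that $\eta_0=0$. Compare each stage of step $n+1$ with the samples of the corresponding stage of $\Phi_\tau\psi(n\tau)$. If a stage error is at most $H^{d/2}$, the numerical values are bounded by $M+1$, and \eqref{lip} applies to the next stage. As long as this holds, unitarity and \eqref{split}--\eqref{lip} bound the next stage error, and finally $\eta_{n+1}$, by
\[
(1+C\tau)\eta_n+C\tau\delta .
\]
By the discrete Gronwall inequality these errors are at most $C'\delta\le C''H^2$ up to time $t_*$. Since $d\le3$, we have $C''H^2\le H^{d/2}$ for small $\varepsilon_0$. This closes the induction over the stages and gives $\eta_n\le C'\delta$.
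\end{proof}

\head{New version algorithm summary (iii)}

\fld{Title} Parallel execution.

\fld{Nature of problem} Comparison with the CN sweeps in cost and resolution.

\fld{Method of solution} Each processor updates its own grid points directly from \eqref{U}.

\begin{proof}[Proof of Corollary~\ref{cor}]
A step consists of a fixed number of stages. In each stage the $N$ outputs are independent of one another and cost $O(K)$ operations each. Assigning at most $\lceil N/P\rceil$ points to each processor gives the upper bound.

A CN sweep on a line of $N_1$ interior points is the matrix $2(1+irL/2)^{-1}-1$, where $L=\mathrm{tridiag}(-1,2,-1)$. By Cramer's rule, an off-diagonal entry of the inverse is a power of $\pm ir/2$ times two principal minors, divided by the determinant. None of these vanishes, because $L$ is real and symmetric. After $d$ sweeps, each output therefore depends on at least $(N_1-1)^d$ inputs, where $N=N_1^d$. With two-operand operations this needs time at least $d\log_2(N_1-1)$. Writing the outputs needs time at least $N/P$.
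\end{proof}

\fld{Communication} Suppose that each node of a cluster stores a cube of side $B\ge Ks$ points. A sweep then needs one exchange of $KsB^{d-1}$ values with each of two neighbours. There is no transposition, global reduction or global barrier.

\fld{Resolution} Let $|\theta|\le\pi$ and $k=4\sin^2(\theta/2)$. CN multiplies $e_\theta$ by $\exp(-2i\arctan(rk/2))$ instead of $e^{-ir\theta^2}$. Its phase lag is
\[
r(\theta^2-k)+\bigl(rk-2\arctan(rk/2)\bigr)\ge c\bigl(r\theta^4+\min(1,r^3\theta^6)\bigr)
\]
with an absolute $c>0$. For the $p=2$ sweep with $\rho=r/s^2$, we have $s^4\le C(1+r^2)$. By \eqref{acc} at $s\theta$, its pointwise error on $e_\theta$ is at most $\min\bigl(3,C(r+r^3)\theta^6\bigr)$. This is bounded by a constant times the CN phase lag, uniformly in $r$ and $\theta$.

\head{New version algorithm summary (iv)}

\fld{Title} Smallest stable stencil.

\fld{Nature of problem} Parts (a) and (b) of Theorem~\ref{t3}.

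\fld{Method of solution} We reduce the question to an extremal problem for polynomials. Let $U$ be stable, of radius $w$ and exact to degree $k$, and let $S$ be the unit shift. The averages $n^{-1}\sum_{l=0}^{n-1}S^{-l}US^l$ have the same three properties. A subsequence converges entrywise to a translation-invariant matrix, which has them too. Its symbol $A$ is a trigonometric polynomial with
\begin{equation}\label{sym}
\deg A\le w,\qquad|A|\le1,\qquad A(\theta)=e^{-ir\theta^2}+O(\theta^{k+1}).
\end{equation}
Averaging $A(\theta)$ with $A(-\theta)$, we may assume that $A$ is even.

\begin{proof}[Proof of Theorem~\ref{t3}(a)]
Bernstein's inequality $\max|A'|\le w\max|A|$, applied $2p$ times, gives
\[
w^{2p}\ge|A^{(2p)}(0)|=r^p(2p)!/p!\ge(pr)^p .
\]
Hence $w\ge\sqrt{pr}$.

Next, place the origin at a given row of $U$. On polynomials of degree at most $2p$, this row represents the functional $\Lambda Q=(e^{i\tau\partial^2}Q)(0)$. The rank of the matrix $(\Lambda x^{k+l})_{0\le k,l\le p}$ is thus at most the number of nonzero entries in the row. But $\Lambda x^k$ is $(\sqrt{2i\tau})^k$ times the $k$th moment of a standard Gaussian. The matrix is therefore a nonsingular diagonal rescaling of a positive definite matrix, and has rank $p+1$. In particular $2w\ge p$, and so $3w\ge p+\sqrt{pr}$.

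For the upper bound, use Theorem~\ref{t1} with $s=\lceil5\sqrt{r/(p+1)}\,\rceil$ and $\rho=r/s^2$. At each site, $Ue_\theta=e^{-ir\theta^2}e_\theta+O(\theta^{2p+2})$. Differentiation at $\theta=0$ shows exactness to degree $2p+1$. The radius is $(9p+3)s\le12p+45\sqrt{pr}$, because $(9p+3)^2\le81p(p+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}(b)]
Write $A=u+iv$, where $u,v$ are real polynomials of degree at most $w$ in $x=\cos\theta$. For $k=2$, the expansion in \eqref{sym} is equivalent to
\[
u(1)=1,\qquad u'(1)=0,\qquad v(1)=0,\qquad v'(1)=2r .
\]
Expanding $u^2+v^2\le1$ at $x=1$ gives
\begin{equation}\label{curv}
4r^2\le-u''(1).
\end{equation}
In particular $w\ge2$. We bound the right side by an alternation argument of the classical Markov type \cite{rivlin}.

Let $T_w$ be the Chebyshev polynomial and $\chi=\pi/(2w)$. Put
\[
z(x)=(1+x)\cos^2\chi-1,\qquad u_*(x)=-T_w(z(x)).
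\]
Define $1=x_1>\dots>x_w=-1$ by $z(x_k)=\cos(k\pi/w)$. Then $u_*(x_k)=(-1)^{k+1}$ and $u_*'(1)=0$. The equation $(1-z^2)T_w''-zT_w'+w^2T_w=0$ gives $T_w''(\cos2\chi)=w^2/\sin^22\chi$, so
\[
u_*''(1)=-\tfrac14w^2\cot^2\chi .
\]
We have $u-u_*=(1-x)^2Q$ with $\deg Q\le w-2$. Since $|u|\le1$, it follows that $(-1)^kQ(x_k)\ge0$ for $k\ge2$. Suppose that $u''(1)<u_*''(1)$, so that $Q(x_1)<0$. In the divided difference
\[
\sum_{k=1}^w\frac{Q(x_k)}{\prod_{l\ne k}(x_k-x_l)},
\]
all terms are then nonpositive and the first is negative. This is impossible, since the sum vanishes when $\deg Q\le w-2$. Hence $-u''(1)\le\frac14w^2\cot^2\chi$, and \eqref{curv} proves \eqref{cfl}. The bound $w>\sqrt{2\pi r}$ follows from $\cot\chi<1/\chi$.

For equality, take $v_*=w^{-1}\tan\chi\,(1+z)T_w'(z)$, which has degree $w$. The identity $T_w^2+(1-z^2)T_w'^2/w^2=1$ yields
\[
1-u_*^2-v_*^2=w^{-2}T_w'(z)^2(1+z)(1-x)\ge0\qquad(-1\le x\le1).
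\]
Also $v_*(1)=0$ and $v_*'(1)=(w/2)\cot\chi$. Thus $u_*+iv_*$ is the symbol of a stable consistent stencil with $r=(w/4)\cot\chi$.
\end{proof}

\head{New version algorithm summary (v)}

\fld{Title} Rotation sweep.

\fld{Nature of problem} A unitary stencil in closed form that attains the constant $\sqrt{2\pi}$.

\fld{Method of solution} Let $J_+$ exchange the values at all pairs of sites $(2j,2j+1)$, and let $J_-$ do so at the pairs $(2j-1,2j)$. Then $e^{i\alpha J_\pm}=\cos\alpha+iJ_\pm\sin\alpha$ is a layer of independent $2\times2$ unitary matrices. Such layers are the building blocks of Refs.~\cite{ts,qlg}, and our choice of angles makes them consistent at any prescribed $r$. For an integer $\mu\ge2$, set
\[
W=(-1)^{\mu-1}\bigl(e^{i\alpha J_+}e^{i\beta J_-}\bigr)^\mu,\qquad\alpha+\beta=\gamma=\pi-\pi/\mu .
\]
This matrix is unitary and has radius $w=2\mu$.

\begin{proof}[Proof of Theorem~\ref{t3}(c)]
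On the pair $e_\theta,e_{\theta+\pi}$ we have $J_\pm=\sigma_z\cos\theta\pm\sigma_y\sin\theta$, in terms of Pauli matrices. Hence $e^{i\alpha J_+}e^{i\beta J_-}$ lies in $SU(2)$, and half its trace is
\[
\cos\Omega=\cos\gamma+\lambda\sin^2\theta,\qquad\lambda=2\sin\alpha\sin\beta=\cos(\alpha-\beta)-\cos\gamma .
\]
Since $0<\gamma<\pi$, near $\theta=0$ the product equals $\cos\Omega+iZ(\theta)\sin\Omega$. Here $Z$ is smooth, $Z^2=1$, $Z(0)=\sigma_z$, and
\begin{equation}\label{disp}
\Omega=\gamma-\lambda\theta^2/\sin\gamma+O(\theta^4).
\end{equation}
As $\mu\gamma=(\mu-1)\pi$, it follows that
\[
W(\theta)=1-ir\theta^2\sigma_z+O(\theta^3),\qquad r=\mu\,\frac{\cos(\alpha-\beta)+\cos(\pi/\mu)}{\sin(\pi/\mu)} .
\]
So $W$ is consistent with this value of $r$. By varying $\alpha-\beta$ we obtain every positive $r$ up to
\[
\frac w2\cot\frac\pi w\ge\frac{w^2}{2\pi}-\frac\pi4,
\]
where we used $\cot x\ge1/x-x/2$ for $0<x\le\pi/4$. Since $\pi^2/2<5$, the smallest even $w\ge\sqrt{2\pi r+5}$ suffices. This $w$ is at least 4, as required.
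\end{proof}

\fld{Additional comments} Let $\widetilde W$ be $W$ with $J_+$ and $J_-$ interchanged. Its symbol is $W(-\theta)$, so the cubic terms cancel in the product, and $W\widetilde W=1-2ir\theta^2\sigma_z+O(\theta^4)$. Take $\mu=2$ and $|\alpha|\le\pi/4$. The product then has the form \eqref{U} with $K=8$, is smooth in $\alpha$, and equals the identity at $\alpha=0$. It therefore satisfies \eqref{acc} with $p=1$, $\rho=4\sin2\alpha$ and an absolute constant. Theorem~\ref{t2} thus applies, with $\rho_*=4$, to a sweep of eight in-place layers that needs no root finding. At $\alpha=\pi/4$ the layers are, up to a phase, square roots of a swap, as in Ref.~\cite{qlg}.

The usual even-odd splitting \cite{ts} takes $\alpha=\beta=r$ and uses a single pair of layers, or a symmetric product conjugate to it. For $0<r<\pi/2$, Eq.~\eqref{disp} with $\gamma=2r$ shows that it gives long waves the phase $\theta^2\tan r$ instead of $\theta^2r$. This is why it requires $r\to0$.

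\end{document}
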